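# A short existence proof for the Skorohod oblique reflection problem in time-dependent domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Skorohod problem gives a pathwise construction of reflected diffusions. Extending work of Costantini, Nyström and Önskog proved that it has càdlàg solutions for oblique reflection in nonsmooth time-dependent domains. Their proof rests on a series of quantitative a priori estimates. This article gives a short, self-contained proof that needs none of them. If the corrections made by the projection scheme were to concentrate in time, then, laid end to end, they would converge to a curve that runs along the boundary in a direction of reflection. It is therefore enough that no direction of reflection is tangent to the boundary. The argument dispenses with the exterior sphere condition and the Hausdorff continuity of the cones, and it admits larger jumps. It also yields continuity of solutions and weak existence for stochastic differential equations with oblique reflection.

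## 1. Introduction

For a fixed convex domain with normal reflection, the multidimensional Skorohod problem was solved by Tanaka [20]. Lions and Sznitman [14] and Saisho [19] went beyond convexity, and [14] also treats smooth oblique directions. For constant directions on the faces of an orthant, Bernard and El Kharroubi [2] characterized solvability. Costantini [4] obtained càdlàg solutions in domains with corners, with a convex cone of admissible directions at each boundary point. A recurring step in this theory is an inequality that bounds the oscillation of a solution by that of its input; see also Kang and Williams [9].

Domains that move in time were considered by Costantini, Gobet and El Karoui [5] in the smooth case with normal reflection. Nyström and Önskog [17] then carried Costantini's theory over to nonsmooth domains that are merely continuous in time. Later, Lundström and Önskog [15] treated a single smooth field of directions in domains with Sobolev regularity in time. Garrido, Kazi-Tani and Vilches [8] treated normal reflection in continuously moving prox-regular sets. Both articles use quantitative estimates, and neither covers the setting of [17].

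The purpose of this article is to give a simpler proof of the main result of Nyström and Önskog, [17, Theorem 1.2], of which we know no proof other than the original. We obtain it under weaker hypotheses, using only textbook real analysis and the separation of convex sets.

The statements require some notation. Fix $d\ge1$ and $T>0$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm, and $d(y,E)$ for the distance from a point to a set. A *time-dependent domain* is a set $D=D'\cap([0,T]\times\mathbb R^d)$ with $D'\subset\mathbb R^{d+1}$ open, such that
$$
D_t=\{z:(t,z)\in D\}\quad\text{is nonempty and bounded for each }t\in[0,T]. \tag{1.1}
$$
For $z\in\partial D_t$ we are given a closed convex cone $\Gamma_t(z)\subset\mathbb R^d$, whose set of unit vectors is $\Gamma^1_t(z)$. Let $\mathcal D$ be the space of càdlàg functions $w:[0,T]\to\mathbb R^d$, with the convention $w_{0-}=w_0$, and let
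$$
\mathcal D^\delta=\Big\{w\in\mathcal D:\sup_t|w_t-w_{t-}|<\delta\Big\}.
$$
The total variation of $\lambda\in\mathcal D$ on $[0,t]$ is denoted by $|\lambda|_t$.

**Definition 1.1.** Let $w\in\mathcal D$ and $w_0\in\overline{D_0}$. A pair $(x,\lambda)\in\mathcal D\times\mathcal D$ *solves the Skorohod problem for* $(D,\Gamma,w)$ if $|\lambda|_T<\infty$ and, for some Borel function $\gamma$,
$$
x_t=w_t+\lambda_t\in\overline{D_t},\qquad \lambda_t=\int_{(0,t]}\gamma_s\,d|\lambda|_s\qquad\text{for all }t\in[0,T], \tag{1.2}
$$
$$
x_s\in\partial D_s\quad\text{and}\quad\gamma_s\in\Gamma^1_s(x_s)\qquad\text{for }d|\lambda|\text{-almost every }s. \tag{1.3}
$$

We now list the conditions on $D$ and $\Gamma$. All except (1.8) are taken from [17].

**Motion of the domain.** We require that
$$
l(r):=\sup_{\substack{s,t\in[0,T]\\ |s-t|\le r}}\ \sup_{z\in\overline{D_s}}d(z,D_t)\longrightarrow0\qquad\text{as }r\downarrow0. \tag{1.4}
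$$

**The cones of reflection.** The cones contain no opposite directions and have a closed graph:
$$
\Gamma_t(z)\cap(-\Gamma_t(z))=\{0\}\qquad\text{for }t\in[0,T],\ z\in\partial D_t, \tag{1.5}
$$
$$
\{(t,z,v):t\in[0,T],\ z\in\partial D_t,\ v\in\Gamma_t(z)\}\quad\text{is closed}. \tag{1.6}
$$

**Position of the cones relative to the boundary.** Given $\rho_0,\eta_0>0$ and $z\in\partial D_s$, put
$$
a_{s,z}=\max_{|u|=1}\ \inf_{t,y,\gamma}\ \langle\gamma,u\rangle,\qquad
c_{s,z}=\sup_{t,y,\gamma,\hat z}\Big(\frac{\langle\gamma,y-\hat z\rangle}{|y-\hat z|}\vee0\Big).
$$
Here $t\in[s,s+\eta_0]\cap[0,T]$, the points $y\in\partial D_t$ and $\hat z\in\overline{D_t}\setminus\{y\}$ are at distance at most $\rho_0$ from $z$, and $\gamma\in\Gamma_t^1(y)$. Nyström and Önskog assume that
$$
\inf_{s,z}a_{s,z}>0,\qquad e:=\sup_{s,z}\frac{c_{s,z}}{a_{s,z}^2\vee(a_{s,z}/2)}<1. \tag{1.7}
$$
For existence we use only a qualitative consequence of (1.7). We call $\Gamma$ *transversal* if no line in a direction of reflection is tangent to the boundary, that is, if
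$$
\limsup_{h\to0}\frac{d(z+h\gamma,\partial D_t)}{|h|}>0\qquad\text{for }t\in[0,T],\ z\in\partial D_t,\ \gamma\in\Gamma^1_t(z). \tag{1.8}
$$
In (1.8), $h$ takes both signs, and no uniformity in $(t,z,\gamma)$ is required.

**Good projections.** Let $\delta_0>0$ and $h_0\ge1$. The *$(\delta_0,h_0)$-property of good projections* holds if, whenever $0<d(y,D_t)<\delta_0$, there is a point $\pi_t(y)\in\partial D_t$ with
$$
\pi_t(y)-y\in\Gamma_t(\pi_t(y)),\qquad|\pi_t(y)-y|\le h_0\,d(y,D_t). \tag{1.9}
$$
The first condition spells out what a projection along $\Gamma_t$ means in the construction of [17]. For $y\in\overline{D_t}$ we set $\pi_t(y)=y$.

Our results on the deterministic problem are as follows.

**Theorem 1.2.** *Let $D$ be a time-dependent domain satisfying (1.4), and let $\Gamma$ satisfy (1.5), (1.6) and (1.8). Assume the $(\delta_0,h_0)$-property of good projections. Then, for every $w\in\mathcal D^{\delta_0}$ with $w_0\in\overline{D_0}$, the Skorohod problem for $(D,\Gamma,w)$ has a solution $(x,\lambda)$ such that*
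$$
|\lambda_t-\lambda_{t-}|\le h_0|w_t-w_{t-}|\qquad\text{for all }t\in[0,T]. \tag{1.10}
$$

**Theorem 1.3.** *In the hypotheses of Theorem 1.2, replace (1.8) by the assumption that (1.7) holds for some $\rho_0,\eta_0>0$. Then (1.8) holds, and so do the following statements.*

1. *For every $w\in\mathcal D^{(\delta_0/4)\wedge(\rho_0/(4h_0))}$ with $w_0\in\overline{D_0}$, the Skorohod problem for $(D,\Gamma,w)$ has a solution with $x\in\mathcal D^{\rho_0}$.*
2. *If $w$ is continuous and $(x,\lambda)$ is any solution with $x\in\mathcal D^{\rho_0}$, then $x$ is continuous.*

**Remark 1.4.** The two statements in Theorem 1.3 are Theorems 1.2 and 1.3 of [17] with several hypotheses deleted. We do not assume connectedness, a uniform exterior sphere condition with a radius $r_0$, the inequalities $\delta_0<\rho_0<r_0$, or the Hausdorff continuity of the cones [17, (1.14)]. The Appendix gives an example covered by Theorem 1.2 in which the exterior sphere condition fails.

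**Remark 1.5.** Our argument gives no explicit modulus of continuity. In particular, it bypasses the linear a priori bounds of [17, Theorem 4.2] and does not reprove them.

The same method applies to stochastic differential equations. Let $b:\overline D\to\mathbb R^d$ and $\sigma:\overline D\to\mathbb R^{d\times m}$ be bounded and continuous, and let $\hat z\in\overline{D_0}$.

**Definition 1.6.** A *weak solution* of the reflected equation with data $(D,\Gamma,b,\sigma,\hat z)$ consists of a filtered probability space, an $m$-dimensional Wiener process $W$ on it, and continuous adapted processes $(X,\Lambda)$ that almost surely solve the Skorohod problem for $(D,\Gamma,Z)$, where
$$
Z_t=\hat z+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s. \tag{1.11}
$$

**Theorem 1.7.** *If $D$ and $\Gamma$ satisfy the hypotheses of Theorem 1.2, then a weak solution exists.*

This contains [17, Theorem 1.9].

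Section 2 explains the idea of the proof and its relation to earlier work. Section 3 collects elementary facts. The only estimate we need is proved in Section 4, and Section 5 identifies limits of the approximation scheme. The theorems are deduced in Section 6.

## 2. A brief outline of the proof and its origins

We approximate in the usual way: follow $w$ for one time step, then push the point back into the domain along $\Gamma$. This is the oblique form of Moreau's catching-up algorithm [16], and it is the scheme used in [4, 17]. One has to show that the approximations are compact and that their limits are solutions.

**Compactness.** In [17], compactness comes from two quadratic inequalities for the oscillation. These are localized by two interlaced sequences of stopping times, supplemented by estimates for the jumps, and made global by counting the stopping times.

We replace all of this by Lemma 4.1. Suppose that pushes of total length greater than $\varepsilon$ occur during ever shorter time intervals on which $w$ is ever closer to a constant. Laid end to end and parametrized by arc length, they converge to a Lipschitz curve in a single boundary $\partial D_t$. At a point of differentiability, the velocity of this curve is a nonzero direction of reflection. This contradicts (1.8).

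Slowing down the clock so that a constraining term becomes Lipschitz is a known device; see Kurtz [10] and Kushner and Martins [13]. The closest uses known to us are in Costantini and Kurtz [6], who construct reflecting diffusions in piecewise smooth domains by such a time change, and in Kushner [12], where tightness of reflection terms is proved by contradiction. What we add is the observation that differentiating the limit curve at one point reduces the geometric input to (1.8), with no description of the boundary by faces or normals.

**Convergence.** In [4, 17], the limit is identified by disintegrating a limit of occupation measures on time, space and directions. We use nested partitions, which give uniform convergence by the standard compactness argument for regulated functions (compare [7]). The direction of $d\lambda$ is then found by testing against linear functionals. The resulting Lemma 5.1 is a variant of the closure theorems of Costantini [4] and Ramanan [18, Theorem 1.3]. As in [18], it relies on upper semicontinuity of the cones, extended by $\{0\}$ away from the boundary. We include its proof.

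## 3. Preliminaries

Throughout Sections 3–5, $D$ and $\Gamma$ satisfy the hypotheses of Theorem 1.2.

### 3.1. Notation

Let
$$
K=\{(t,z):t\in[0,T],\ z\in\overline{D_t}\},\qquad \Sigma=\{(t,z):t\in[0,T],\ z\in\partial D_t\}=K\setminus D'.
$$
If $K\ni(t_n,z_n)\to(t,z)$, then $d(z,D_t)\le|z-z_n|+l(|t-t_n|)\to0$. Hence $K$ is closed, and $K=\overline D$. If $r>0$ and $l(r)\le1$, then each $\overline{D_t}$ lies within distance $1$ of one of the finitely many bounded sets $D_{jr}$, $j=0,\dots,\lfloor T/r\rfloor$. Thus $K$ and $\Sigma$ are compact.

We write $\Gamma(p)=\Gamma_t(z)$ for $p=(t,z)\in\Sigma$, and we set $\Gamma(p)=\{0\}$ for every other $p\in\mathbb R^{d+1}$. The graph of $\Gamma$ remains closed, and $\Gamma(p)$ can contain a nonzero vector only if $p\in\Sigma$.

### 3.2. Geometry of the cones of reflection

Define
$$
\Gamma^+(p)=\{\xi\in\mathbb R^d:\langle\xi,\gamma\rangle>1\text{ for every unit vector }\gamma\in\Gamma(p)\}.
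$$

**Lemma 3.1.** *Let $p\in\mathbb R^{d+1}$.*

(i) *The set $\Gamma^+(p)$ is nonempty.*

(ii) *If $\xi\in\Gamma^+(p)$, then $\langle\xi,v\rangle\ge|v|$ for all $q$ in some neighborhood of $p$ and all $v\in\Gamma(q)$.*

(iii) *If $\langle\xi,v\rangle\ge0$ for all $\xi\in\Gamma^+(p)$, then $v\in\Gamma(p)$.*

*Proof.* (i) If $\Gamma(p)=\{0\}$, then $\Gamma^+(p)=\mathbb R^d$. Otherwise, consider the convex hull of the unit vectors of $\Gamma(p)$, which is compact. It does not contain $0$, because a convex combination $\sum\alpha_i\gamma_i=0$ with $\alpha_1>0$ would give $-\gamma_1\in\Gamma(p)$, contrary to (1.5). Separate it strictly from $0$ and rescale.

(ii) Otherwise there are $q_n\to p$ and unit vectors $\gamma_n\in\Gamma(q_n)$ with $\langle\xi,\gamma_n\rangle<1$. A limit point $\gamma$ is then a unit vector of $\Gamma(p)$ with $\langle\xi,\gamma\rangle\le1$, which is impossible.

(iii) If $v\notin\Gamma(p)$, separation gives $\zeta$ with $\langle\zeta,\cdot\rangle\ge0$ on $\Gamma(p)$ and $\langle\zeta,v\rangle<0$. Take any $\xi\in\Gamma^+(p)$. For large $R$, the vector $\xi+R\zeta$ belongs to $\Gamma^+(p)$ and has negative inner product with $v$. ∎

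### 3.3. Càdlàg functions and functions of bounded variation

The *cells* of a partition $0=t_0<\dots<t_N=T$ are the intervals $[t_{k-1},t_k)$. For $w\in\mathcal D$ and $\varepsilon>0$, there is a partition such that $w$ oscillates by at most $\varepsilon$ on each cell [3, Section 12, Lemma 1]. Every refinement has the same property.

Let $\lambda\in\mathcal D$ have bounded variation and $\lambda_0=0$. Then $d\lambda=\gamma\,d|\lambda|$ for a Borel function $\gamma$ with $|\gamma|=1$. By the differentiation theorem for measures,
$$
\gamma_t=\lim_{h\downarrow0}\frac{d\lambda\big((t-h,t+h)\big)}{d|\lambda|\big((t-h,t+h)\big)}\qquad\text{for }d|\lambda|\text{-almost every }t\in(0,T); \tag{3.1}
$$
see [1, Corollary 1.29 and Theorem 2.22].

## 4. An estimate for approximations to Skorohod problems

Consider times $t_0<\dots<t_N$ in $[0,T]$, points $p_k=(t_k,z_k)\in K$ and inputs $u_k\in\mathbb R^d$, for $0\le k\le N$. Define the *pushes*
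$$
v_k=(z_k-z_{k-1})-(u_k-u_{k-1}),\qquad1\le k\le N.
$$
We call these data a *chain* if, for $1\le k\le N$,
$$
v_k\in\Gamma(p_k),\qquad|v_k|\le h_0\big(|u_k-u_{k-1}|+l(t_k-t_{k-1})\big). \tag{4.1}
$$
Any block of consecutive terms of a chain is again a chain.

Good projections produce chains. Suppose that the times and inputs satisfy
$$
|u_k-u_{k-1}|+l(t_k-t_{k-1})<\delta_0,\qquad1\le k\le N. \tag{4.2}
$$
Starting from any $z_0\in\overline{D_{t_0}}$, set
$$
z_k=\pi_{t_k}(z_{k-1}+u_k-u_{k-1}). \tag{4.3}
$$
The distance from $z_{k-1}+u_k-u_{k-1}$ to $D_{t_k}$ is at most the left side of (4.2). Hence the recursion is well defined, and (1.9) gives (4.1).

**Lemma 4.1.** *For every $\varepsilon>0$ there is $\delta>0$ such that every chain with $t_N-t_0\le\delta$ and $\max_k|u_k-u_0|\le\delta$ satisfies $\sum_k|v_k|\le\varepsilon$.*

*Proof.* Suppose that this fails for some $\varepsilon$. For each $n$, choose a chain, marked by a superscript $n$, that satisfies the two hypotheses with $\delta=1/n$ and has $\sum_k|v^n_k|>\varepsilon$. By (4.1),
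$$
\beta_n:=\max_k|v_k^n|\le h_0\big(2/n+l(1/n)\big)\longrightarrow0.
$$
Parametrize by arc length the polygon with successive vertices $z_0^n+v_1^n+\dots+v_k^n$, $k\ge0$, and let $y^n$ be its restriction to $[0,\varepsilon]$. By the compactness of $K$ and the Arzelà–Ascoli theorem, we may assume that $t_0^n\to t$ and that $y^n$ converges uniformly to a Lipschitz curve $y$.

For $s\in(0,\varepsilon]$, put $q^n(s)=p_k^n$, where $k$ is determined by
$$
\sum_{j<k}|v_j^n|<s\le\sum_{j\le k}|v_j^n|.
$$
Since $v_k^n\ne0$, we have $q^n(s)\in\Sigma$. For all but finitely many $s$, the velocity $\dot y^n(s)=v_k^n/|v_k^n|$ is a unit vector of $\Gamma(q^n(s))$. The point $z_k^n$ differs from the $k$th vertex by $u_k^n-u_0^n$, so $|z_k^n-y^n(s)|\le1/n+\beta_n$. Therefore
$$
q^n(s)\longrightarrow(t,y(s))\qquad\text{uniformly for }s\in(0,\varepsilon]. \tag{4.4}
$$
As $\Sigma$ is closed, the curve $y$ lies in $\partial D_t$.

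Fix $s\in(0,\varepsilon)$ at which $y$ is differentiable, and let $\xi\in\Gamma^+(t,y(s))$. By (4.4), the continuity of $y$ and Lemma 3.1(ii), there is an interval around $s$ on which $\langle\xi,\dot y^n\rangle\ge1$ almost everywhere, for all large $n$. Integrating and letting $n\to\infty$ gives $\langle\xi,y(s+h)-y(s)\rangle\ge h$ for small $h>0$. Thus
$$
\langle\xi,\dot y(s)\rangle\ge1\qquad\text{for every }\xi\in\Gamma^+(t,y(s)).
$$
By Lemma 3.1(i) and (iii), $\dot y(s)$ is a nonzero vector of $\Gamma_t(y(s))$. On the other hand,
$$
d\big(y(s)+h\dot y(s),\partial D_t\big)\le|y(s)+h\dot y(s)-y(s+h)|=o(|h|)\qquad\text{as }h\to0.
$$
This contradicts (1.8). ∎

## 5. Convergence of approximations to Skorohod problems

To a chain with $t_0=0$ and $t_N=T$ we associate the step functions
$$
P_t=p_k,\qquad\lambda_t=v_1+\dots+v_k,\qquad\text{where }k=\max\{j:t_j\le t\}. \tag{5.1}
$$
They satisfy $\lambda_0=0$ and $\lambda_t-\lambda_{t-}\in\Gamma(P_t)$ for every $t$.

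**Lemma 5.1.** *Let $w\in\mathcal D$, and let $(P^n,\lambda^n)$ be the step functions of a sequence of chains. Suppose that $\sup_n|\lambda^n|_T<\infty$ and that, uniformly on $[0,T]$,*
$$
\lambda^n_t\to\lambda_t,\qquad P_t^n\to(t,x_t),\qquad\text{where }x=w+\lambda.
$$
*Then $(x,\lambda)$ solves the Skorohod problem for $(D,\Gamma,w)$.*

*Proof.* The limit $\lambda$ is càdlàg, has bounded variation and vanishes at $0$. Also $(t,x_t)\in K$, since $K$ is closed. Hence (1.2) holds with $\gamma$ as in Section 3.3. For (1.3) it suffices to prove that $\gamma_t\in\Gamma(t,x_t)$ for $d|\lambda|$-almost every $t$, because $|\gamma_t|=1$ then forces $x_t\in\partial D_t$.

Uniform convergence implies convergence of the jumps. Since the graph of $\Gamma$ is closed, $\lambda_t-\lambda_{t-}\in\Gamma(t,x_t)$ for every $t$. This proves the claim at the atoms of $d|\lambda|$.

A countable set containing no atom is null. It therefore remains to consider $t\in(0,T)$ at which $x$ is continuous and (3.1) holds. Let $\xi\in\Gamma^+(t,x_t)$. By Lemma 3.1(ii) and the uniform convergence of $P^n$, there is an interval around $t$ on which the step function $\langle\xi,\lambda^n\rangle$ has only nonnegative jumps, for all large $n$. Hence $\langle\xi,\lambda\rangle$ is nondecreasing on this interval, and (3.1) gives $\langle\xi,\gamma_t\rangle\ge0$. By Lemma 3.1(iii), $\gamma_t\in\Gamma(t,x_t)$. ∎

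## 6. Proof of Theorems 1.2, 1.3 and 1.7

*Proof of Theorem 1.2.* Choose partitions $\Delta_1\subset\Delta_2\subset\cdots$ of $[0,T]$ such that each cell of $\Delta_n$ has length at most $1/n$ and $w$ oscillates by at most $1/n$ on it. Consecutive points of $\Delta_n$ satisfy
$$
|w_{t_k}-w_{t_{k-1}}|\le|w_{t_k}-w_{t_k-}|+1/n.
$$
Since $w\in\mathcal D^{\delta_0}$, there is $n_0$ such that (4.2) holds on $\Delta_n$, with $u_k=w_{t_k}$, for all $n\ge n_0$. Run (4.3) from $z_0=w_0$, and let $(P^n,\lambda^n)$ be the step functions of the resulting chain. Then $z_k=w_{t_k}+\lambda^n_{t_k}$, and for every $t$,
$$
|P_t^n-(t,w_t+\lambda_t^n)|\le2/n, \tag{6.1}
$$
$$
|\lambda^n_t-\lambda^n_{t-}|\le h_0\big(|w_t-w_{t-}|+1/n+l(1/n)\big). \tag{6.2}
$$

Given $\varepsilon>0$, take $\delta$ from Lemma 4.1 and fix an integer $j\ge n_0\vee(1/\delta)$. For $n\ge j$, the lemma applies to the block of the $n$th chain whose times lie in any one cell of $\Delta_j$. Thus $\lambda^n$ has variation at most $\varepsilon$ on each such cell. Its jumps at the points of $\Delta_j$ are at most $h_0\delta_0$, by (4.1) and (4.2). Consequently, for $n,n'\ge j$,
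$$
|\lambda^n|_T\le(\varepsilon+h_0\delta_0)\,\#\Delta_j,\qquad
\sup_t|\lambda_t^n-\lambda_t^{n'}|\le2\varepsilon+\max_{s\in\Delta_j}|\lambda_s^n-\lambda_s^{n'}|.
$$
The first inequality shows that $\sup_n|\lambda^n|_T<\infty$. A diagonal subsequence of $(\lambda^n)$ therefore converges at every point of the countable set $\bigcup_j\Delta_j$. By the second inequality, this subsequence is uniformly Cauchy. Let $\lambda$ be its limit. By (6.1) and Lemma 5.1, $(w+\lambda,\lambda)$ is a solution, and (1.10) follows from (6.2). ∎

*Proof of Theorem 1.3.* Let $z\in\partial D_s$ and $\gamma\in\Gamma_s^1(z)$. Since $0<a_{s,z}\le1$, condition (1.7) gives $c_{s,z}\le e$. In particular,
$$
\langle\gamma,z-\hat z\rangle\le e\,|z-\hat z|\qquad\text{for }\hat z\in\overline{D_s}\text{ with }|z-\hat z|\le\rho_0. \tag{6.3}
$$
If (1.8) failed at $(s,z,\gamma)$, there would be points $\hat z_h\in\partial D_s$ with $z-\hat z_h=h\gamma+o(h)$ as $h\downarrow0$. Then (6.3) would give $1\le e$. Hence (1.8) holds.

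For $w$ as in the first statement, Theorem 1.2 provides a solution with
$$
\sup_t|x_t-x_{t-}|\le(1+h_0)\frac{\rho_0}{4h_0}\le\frac{\rho_0}{2}.
$$

For the second statement, suppose that $v=x_s-x_{s-}\ne0$. As $w$ is continuous, $v=\lambda_s-\lambda_{s-}$, so $s$ is an atom of $d|\lambda|$. By (1.3), $x_s\in\partial D_s$ and $v/|v|\in\Gamma_s^1(x_s)$. Moreover, $|v|<\rho_0$, and $x_{s-}\in\overline{D_s}$ because $K$ is closed. Now (6.3) with $z=x_s$, $\hat z=x_{s-}$ and $\gamma=v/|v|$ gives $1\le e$, a contradiction. ∎

*Proof of Theorem 1.7.* We apply Lemmas 4.1 and 5.1 to the Euler scheme. For fixed $t$, the pairs $(y,z)\in\mathbb R^d\times\overline{D_t}$ with $z-y\in\Gamma(t,z)$ and $|z-y|\le h_0d(y,D_t)$ form a closed set. Choosing the lexicographically smallest admissible $z$ makes $\pi_t$ a Borel map. Extend it to $\{y:d(y,D_t)\ge\delta_0\}$ by a constant value in $D_t$.

Let $W$ be a Wiener process, $t_k=kT/n$ and $z_0=Z_0^n=\hat z$. Define recursively
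$$
Z_t^n=Z^n_{t_{k-1}}+b(p_{k-1})(t-t_{k-1})+\sigma(p_{k-1})(W_t-W_{t_{k-1}}),\qquad t\in[t_{k-1},t_k],
$$
where $p_k=(t_k,z_k)$ is given by (4.3) with $u_k=Z^n_{t_k}$. Define $(P^n,\lambda^n)$ by (5.1), and let $\Lambda^n$ interpolate the values $\lambda^n_{t_k}$ linearly. Then
$$
Z^n_t=\hat z+\int_0^tb(P^n_s)\,ds+\int_0^t\sigma(P^n_s)\,dW_s. \tag{6.4}
$$
The coefficients are bounded, so $E|Z_t^n-Z_s^n|^4\le C|t-s|^2$. Hence $(Z^n)$ is tight in the space of continuous paths.

Write $\omega(f,r)$ for the modulus of continuity of $f$. Given $\varepsilon>0$, take $\delta\le\delta_0/2$ as in Lemma 4.1. Let $0<r\le\delta/3$, and let $n$ be so large that $T/n\le r$ and $l(T/n)<\delta_0/2$. If $\omega(Z^n,3r)\le\delta$, then (4.2) holds, so the scheme is a chain. Every interval of length $r$ lies in a grid interval $[t_i,t_j]$ of length at most $3r$. Lemma 4.1 therefore gives
$$
\omega(Z^n,3r)\le\delta\ \Longrightarrow\ \Lambda^n\text{ has variation at most }\varepsilon\text{ on each interval of length }r. \tag{6.5}
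$$
Since $\Lambda_0^n=0$, it follows that $(\Lambda^n)$ is tight too.

By Skorohod's representation theorem, along a subsequence there are copies $(W^n,Z^n,\Lambda^n)$ of $(W,Z^n,\Lambda^n)$ that almost surely converge uniformly. Denote the limit by $(W,Z,\Lambda)$ and put $X=Z+\Lambda$. The copies obey the same recursion, with $z_k=Z^n_{t_k}+\Lambda^n_{t_k}$. Almost surely, $\lambda^n\to\Lambda$ and $P_t^n\to(t,X_t)$ uniformly, and the paths $Z^n$ are equicontinuous. For large $n$ the schemes are thus chains, and (6.5) with $\varepsilon=1$ bounds $|\lambda^n|_T=|\Lambda^n|_T$. By Lemma 5.1, $(X,\Lambda)$ almost surely solves the Skorohod problem for $(D,\Gamma,Z)$.

For $t<t'$ and large $n$, the increments of $W^n$ after $t'$ are independent of $(W^n,Z^n,\Lambda^n)$ on $[0,t]$. Letting $n\to\infty$ and then $t'\downarrow t$ shows that $W$ is a Wiener process for the filtration generated by $(W,Z,\Lambda)$.

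Finally, we use the following case of [11, Theorem 2.2]. Suppose that $H^n$ is càdlàg and adapted to a filtration for which $W^n$ is a Wiener process, and that $(H^n,W^n)\to(H,W)$ uniformly in probability. Then $\int_0^tH^n\,dW^n\to\int_0^tH\,dW$ in probability for each $t$. With $H^n=\sigma(P^n)$, passing to the limit in (6.4) for the copies gives (1.11). ∎

## Appendix: Examples of transversal cones

If $\partial D_t$ is of class $C^1$ near $z$, with normal $n$, then (1.8) at $z$ says that $\langle\gamma,n\rangle\ne0$ for all $\gamma\in\Gamma^1_t(z)$. If $D_t$ is convex, a direction violating (1.8) is orthogonal to every normal at $z$. It then suffices that each $\gamma\in\Gamma^1_t(z)$ makes an acute angle with some inward normal.

Re-entrant corners are also allowed. Let $Q\subset\mathbb R^2$ be the interior of a simple polygon, let $f:\mathbb R\to\mathbb R^2$ be continuous, and put $D_t=Q+f(t)$. Let $\Gamma_t(z)$ be generated by the inward normals of the one or two edges containing $z$. Conditions (1.4)–(1.6) are immediate. Condition (1.8) is clear inside an edge. It holds at a vertex because the two edges there do not form a line. Nearest points satisfy (1.9) with $h_0=1$, for every $\delta_0$. Theorem 1.2 thus gives a solution for every $w\in\mathcal D$ with $w_0\in\overline{D_0}$, although no exterior sphere exists at a re-entrant vertex.
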